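\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\prp}[1]{\textsf{#1}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RL}{\mathcal{RL}}
\renewcommand{\phi}{\varphi}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Craig and Uniform Interpolation in Extensions of Linear, Fuzzy, and Relevance Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fussner and Santschi found continuum-many axiomatic extensions of the full Lambek calculus with exchange, and of linear logic, that have deductive interpolation but lack Craig interpolation. We show that these systems have continuum-many axiomatic extensions with Craig interpolation, and even with uniform Craig interpolation. For the full Lambek calculus with exchange, this remains true after adding contraction. We also construct continuum-many axiomatic extensions with uniform deductive interpolation for the full Lambek calculus with exchange and weakening, affine linear logic, monoidal t-norm logic, and the relevance logic $\m{R}^t$. Each of our logics is determined by a single totally ordered algebra. Finally, we show that only three consistent semilinear extensions of the full Lambek calculus with exchange and weakening have Craig interpolation.
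\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns how often interpolation occurs among substructural logics. By a theorem of Maksimova \cite{Mak77}, exactly seven consistent superintuitionistic logics have the Craig interpolation property (\prp{CIP}), which in that setting coincides with the deductive interpolation property (\prp{DIP}). Fussner and Santschi \cite{FSLinear} showed that dropping both weakening and contraction changes the picture for the \prp{DIP}. They produced continuum-many axiomatic extensions with the \prp{DIP} for the full Lambek calculus with exchange $\m{FL}_e$, its $0$-free fragment $\m{RL}_e$, linear logic $\m{LL}$, and its multiplicative-additive fragment $\m{MALL}$. However, all of their logics fail the \prp{CIP}, and none of them proves weakening, contraction, or distributivity. It is natural to ask whether their theorem holds for the \prp{CIP}, and whether it survives the addition of weakening or contraction. We show that the answer to both questions is yes, even for \emph{semilinear} logics, i.e., those determined by totally ordered algebras.

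Earlier work on semilinear logics with exchange suggests that interpolation is scarce among them. Only countably many extensions of H\'ajek's basic logic have the \prp{DIP} \cite{FSBasic}. Exactly sixty varieties of commutative idempotent semilinear residuated lattices have the corresponding amalgamation property, although there are continuum-many once commutativity is dropped \cite{FMS}. Amalgamation fails for the variety of all commutative semilinear residuated lattices and for its integral and involutive versions \cite{FSSemilinear,GU}, and interpolation fails for the relevance logic $\m R$ \cite{Urq93}. Marchioni and Metcalfe \cite{MM12} refuted the \prp{CIP} for several classes of non-idempotent semilinear logics with weakening. The surveys \cite{FSurvey,FSSemilinear} give a fuller account. To our knowledge, no uncountable family of extensions of $\m{FL}_e$ with the \prp{CIP} has appeared before, nor an uncountable family with the \prp{DIP} whose members have weakening or are semilinear.

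Our main result is Theorem~\ref{t:main}. It provides continuum-many semilinear axiomatic extensions with the \prp{CIP} for each of $\m{RL}_e$, $\m{FL}_e$, $\m{MALL}$, and $\m{LL}$, and also for $\m{FL}_e$ with contraction. Since the \prp{CIP} implies the \prp{DIP} here, this contains the main theorem of \cite{FSLinear}. It further provides continuum-many semilinear axiomatic extensions with the \prp{DIP} for each of these four systems with weakening, hence for the fuzzy logic $\m{MTL}$, and for the relevance logic $\m R^t$. Whenever the constant $0$ is in the language, the interpolants can be chosen uniformly.

The proof encodes a real number $\theta$ in a residuated chain made of finitely many points and finitely many copies of the real line. Multiplication by suitable points moves one line onto another, and composing these moves yields the translations $x\mapsto x+1$ and $x\mapsto x+\theta$. Thus the equations of the chain determine $\theta$. On the other hand, the chain cannot add two real coordinates, so it avoids the implicitly definable roots that obstruct the \prp{CIP} in \cite{FSLinear}. In fact, in the best cases every first-order definable function is a term function. The use of quantifier elimination for amalgamation and interpolation is well established (see \cite{Mar12,MM12}), as is the idea of obtaining interpolants as suprema and infima of truth values (see \cite{BV99}). The new ingredient is the family of chains to which we apply these ideas.

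In Section~\ref{sec:failure} we show that our result on weakening is optimal among semilinear logics: such a logic can have the \prp{CIP} only if it also proves contraction. We do not determine how many non-semilinear logics with exchange and weakening have the \prp{CIP}.

\section{Substructural logics and residuated chains}

We follow the notation of \cite{FSLinear}, where Hilbert calculi for the four basic systems may be found. Our general references are \cite{GJKO07} for residuated lattices and \cite{BS81} for universal algebra.

\subsection{The deductive systems}

Let $\RL=\set{\meet,\join,\cdot,\to,1}$. The deductive systems $\m{RL}_e$, $\m{FL}_e$, $\m{MALL}$, and $\m{LL}$ have the languages $\RL$, $\RL\cup\set{0}$, $\RL\cup\set{0,\bot,\top}$, and $\RL\cup\set{0,\bot,\top,!}$, respectively. We write $\neg\alpha$ for $\alpha\to0$, and $\var(\phi)$ for the set of variables of $\phi$. An \emph{axiomatic extension} is obtained by adding axiom schemes.

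Adding \emph{weakening} means adding the scheme $\alpha\to1$ and, if $0$ is in the language, the scheme $0\to\alpha$. The resulting systems are $\m{RL}_{ew}$, $\m{FL}_{ew}$, $\m{MALL}_w$, and affine linear logic $\m{LL}_w$. Adding \emph{contraction} $\alpha\to\alpha\cdot\alpha$ to $\m{FL}_e$ gives $\m{FL}_{ec}$. The relevance logic $\m R^t$ is $\m{FL}_{ec}$ together with $\neg\neg\alpha\to\alpha$ and the distributive law for $\meet$ and $\join$.

\subsection{Algebraic semantics}

A \emph{commutative residuated lattice} is an $\RL$-algebra consisting of a lattice and a commutative monoid linked by the law $ab\le c\iff a\le b\to c$. It is \emph{integral} if $1$ is its greatest element, and \emph{pointed} if it carries a further constant $0$. A pointed one is \emph{involutive} if it satisfies $\neg\neg x\approx x$. An \emph{A-algebra} is an involutive one with constants $\bot,\top$ for the lattice bounds. A \emph{girale} is an A-algebra with a unary operation $!$ satisfying
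\[
{!1}=1,\qquad {!a}\le a\meet1,\qquad {!a}\cdot{!b}={!(a\meet b)},\qquad {!!a}={!a}.
\]

\begin{thm}[\cite{GO06,Agl}; see {\cite[Section 2]{FSLinear}}]\label{t:alg}
The axiomatic extensions of $\m{RL}_e$, $\m{FL}_e$, $\m{MALL}$, and $\m{LL}$ correspond bijectively to the varieties of commutative residuated lattices, pointed commutative residuated lattices, A-algebras, and girales, respectively. If $\vdash$ corresponds to $\V$, then $\Gamma\vdash\phi$ holds exactly when every assignment $h$ into a member of $\V$ with $1\le h(\gamma)$ for all $\gamma\in\Gamma$ satisfies $1\le h(\phi)$.
\end{thm}

We write $\vdash_{\m A}$ for the extension corresponding to the variety $\vr(\m A)$ generated by $\m A$. Thus $\vdash_{\m A}\phi\to\psi$ if and only if $\m A$ satisfies $\phi\le\psi$. A variety, and the corresponding extension, is \emph{semilinear} if it is generated by \emph{chains}, i.e., totally ordered algebras. The least semilinear extension of $\m{FL}_{ew}$ is $\m{MTL}$, and the algebras corresponding to $\m{MTL}$ and $\m R^t$ are called \emph{MTL-algebras} and \emph{De Morgan monoids}.

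We build our algebras using the following standard observation.

\begin{lemma}\label{l:build}
Let $A$ be a totally ordered set equipped with an order-reversing involution $\neg$ and a commutative monoid operation with unit $1$. Suppose that for all $a,b\in A$,
\begin{equation}\label{eq:inv}
ab\le\neg1\iff a\le\neg b.\tag{I}
\end{equation}
Then $a\to b=\neg(a\cdot\neg b)$ and $0=\neg1$ make $A$ an involutive commutative residuated chain with negation $\neg$.
\end{lemma}

\begin{proof}
Two applications of \eqref{eq:inv} give $ab\le c\iff ab\cdot\neg c\le\neg1\iff a\le\neg(b\cdot\neg c)$. Moreover, $a\to0=\neg(a\cdot1)=\neg a$.
\end{proof}

By a \emph{nil chain} we mean a non-trivial, possibly pointed, commutative residuated chain with a least element $\bot$ such that $a^5=\bot$ for every $a<1$. By residuation, $\bot$ is absorbing and $\top=\bot\to\bot$ is the greatest element. Put
\[
\Box x=(x\meet1)^5,\qquad x\leftrightarrow y=(x\to y)\meet(y\to x).
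\]
In a nil chain, $\Box a=1$ if $a\ge1$, and $\Box a=\bot$ otherwise. Hence $\Box(a\leftrightarrow b)$ is $1$ if $a=b$ and $\bot$ otherwise.

Throughout, \emph{definable} means first-order definable without parameters, unless parameters are mentioned. Part (ii) of the next lemma is the usual definition by cases in discriminator algebras (cf.\ \cite{BS81}).

\begin{lemma}\label{l:nil}
Let $\m A$ be a nil chain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi\vdash_{\m A}\psi$ if and only if every assignment $h$ into $\m A$ with $1\le h(\phi)$ satisfies $1\le h(\psi)$.
\item Suppose that $A^n$ is covered by finitely many quantifier-free definable sets, on each of which $h\colon A^n\to A$ agrees with a term function. Then $h$ is a term function. A term for $h$ can be chosen depending only on the given formulas and terms.
\item $\bot$ lies in the subalgebra generated by any $a\ne1$.
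\item If $\m A$ is involutive and $0\ne1$, then $\m A$ expands to an A-algebra, and to a girale with ${!}=\Box$, by term-definable operations and constants.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the condition is necessary because $\m A\in\vr(\m A)$. If it holds, then $\m A$, and hence $\vr(\m A)$, satisfies $\Box\phi\le\psi$. Since $1\le b$ implies $\Box b=1$ in every member of $\vr(\m A)$, we get $\phi\vdash_{\m A}\psi$.

For (ii), given terms $u,s,t$, consider
\[
(\Box u\cdot s)\join\bigl(((\Box u\to\Box(s\leftrightarrow t))\meet1)\cdot t\bigr).
\]
Where $u<1$, its value is $\bot\join t=t$. Where $u\ge1$, its value is $s\join(\Box(s\leftrightarrow t)\cdot t)=s$. Taking $u=p\leftrightarrow q$, we can therefore switch between two terms according to whether $p\approx q$ holds. Interchanging $s$ and $t$ handles negations, and nesting handles conjunctions. So we can switch according to any quantifier-free formula, and the claim follows by induction on the size of the cover.

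For (iii), note that $\bot=\Box(a\leftrightarrow1)$. For (iv), it follows that $\bot$ and $\top$ are values of closed terms, and the girale axioms are immediate from the description of $\Box$.
\end{proof}

\subsection{Interpolation, uniformity, and amalgamation}

Let $\vdash$ be an axiomatic extension of one of our systems, and let $\phi\preceq\psi$ stand either for $\vdash\phi\to\psi$ or for $\phi\vdash\psi$. Suppose that whenever $\phi\preceq\psi$ there is a formula $\delta$ with $\var(\delta)\subseteq\var(\phi)\cap\var(\psi)$ and $\phi\preceq\delta\preceq\psi$. Under the first reading we say that $\vdash$ has the \prp{CIP}, and under the second that it has the \prp{DIP}. Allowing sets of premises in the \prp{DIP} makes no difference, since our systems are finitary and have the conjunction $\meet$. By the local deduction theorem, the \prp{CIP} implies the \prp{DIP}; see \cite[Section 2.3]{FSurvey}.

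The \emph{uniform} \prp{CIP} and the \emph{uniform} \prp{DIP} (cf.\ \cite{Pitts92,vGMT17}) require, under the respective readings, that for every $\phi$ and $Z\subseteq\var(\phi)$ there be formulas $\phi^\exists$ and $\phi^\forall$ with variables in $Z$ such that
\[
\phi\preceq\psi\iff\phi^\exists\preceq\psi\qquad\text{and}\qquad\psi\preceq\phi\iff\psi\preceq\phi^\forall
\]
for all $\psi$ with $\var(\phi)\cap\var(\psi)\subseteq Z$. Taking $\psi=\phi^\exists$ gives $\phi\preceq\phi^\exists$, so each uniform property implies the ordinary one.

A variety $\V$ has the \emph{amalgamation property} if for any embeddings $\alpha_1\colon\m A\to\m B$ and $\alpha_2\colon\m A\to\m C$ in $\V$ there are embeddings $\beta_1\colon\m B\to\m D$ and $\beta_2\colon\m C\to\m D$ in $\V$ with $\beta_1\alpha_1=\beta_2\alpha_2$.

\begin{thm}[\cite{CP99}; see {\cite[Section 2]{FSLinear}}]\label{t:bridge}
An axiomatic extension of $\m{RL}_e$, $\m{FL}_e$, $\m{MALL}$, or $\m{LL}$ has the \prp{DIP} exactly when its variety has the amalgamation property.
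\end{thm}

\section{Continuum-many extensions with Craig and uniform interpolation}

We first isolate conditions on a nil chain that guarantee interpolation for its logic. We then construct, for each real number $\theta>0$, an integral chain meeting these conditions, and derive all our other examples from it.

Fix a real number $\theta>0$ and let $G_\theta=\mathbb Z+\theta\mathbb Z\subseteq\R$. Suppose that a chain $A$ is partitioned into a finite set $F$ and finitely many \emph{lines}. Here a line $L$ is an open interval of $A$ with endpoints in $F$, equipped with an increasing or decreasing bijection $\R\to L$, $x\mapsto[x]_L$. We call $x$ the \emph{coordinate} of $[x]_L$. Such a chain is complete, because it is a finite union of points and copies of a closed real interval.

The \emph{pieces} of $A$ are its lines and the singleton subsets of $F$, and a \emph{cell} of $A^n$ is a product of $n$ pieces. A tuple in a cell is determined by the coordinates $x_k$ of those entries that lie on lines. We call $D\subseteq A^n$ \emph{tame} if its intersection with each cell is described by a finite Boolean combination of conditions
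\[
x_k+g<x_l\qquad(g\in G_\theta),
\]
the empty set and the whole cell being allowed. A function is tame if its graph is. Note that equality and the order of $A$ are tame.

A \emph{$\theta$-chain} is a nil chain $\m A$ with such a partition and a set $E\subseteq F$ of \emph{exceptional} elements satisfying the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item The constants of $\m A$ lie in $F$, and multiplication is tame.
\item Each element of $E$ is quantifier-free definable, and for each $d\in F$ there is a unary term $t_d$ with $t_d(a)=d$ for all $a\in A\setminus E$.
\item For all lines $L,L'$ and all $g\in G_\theta$, the map $[x]_L\mapsto[x+g]_{L'}$ is given by a unary term with parameters from $F$.
\end{enumerate}

\begin{lemma}\label{l:tame}
Every definable relation of a $\theta$-chain is tame.
\end{lemma}

\begin{proof}
The operations $\meet,\join,\to$ are definable from the order and the multiplication. So every definable relation is built from equality, the order, the graph of multiplication, and the constants by Boolean operations, adding or permuting arguments, and projections. Only projections require an argument.

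It suffices to project a tame subset of one cell along its last factor. There is nothing to do if that factor is a singleton, so suppose it is a line with coordinate $y$. The subset is a finite union of sets described by conjunctions of conditions $u+g<v$ and $u+g=v$, where $u,v$ are coordinates and $g\in G_\theta$. Consider one conjunction. Conditions in which $u$ and $v$ are both $y$ are identically true or false. If there is an equation $y=x_k+g$, we eliminate $y$ by substitution. Otherwise, the remaining conditions on $y$ are strict lower and upper bounds of the form $x_k+g$. These have a common solution exactly when each lower bound is less than each upper bound. In both cases the projection is tame.
\end{proof}

\begin{lemma}\label{l:term}
Let $\m A$ be a $\theta$-chain, let $n\ge1$, and let $h\colon A^n\to A$ be definable. Suppose that for each $\bar a\in E^n$, the element $h(\bar a)$ lies in the subalgebra generated by $\bar a$. Then $h$ is a term function.
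\end{lemma}

\begin{proof}
We first cover $A^n$ by finitely many tame sets on each of which $h$ is given by a term with parameters from $F$. The graph of $h$ is tame by Lemma~\ref{l:tame}. For $d\in F$, the set $h^{-1}(d)$ is therefore tame, and $h$ is given on it by the parameter $d$. Now let $C$ be a cell of $A^n$ and $L$ a line with coordinate $y$. As in the previous proof, write the part of the graph in $C\times L$ as a finite union of non-empty sets described by conjunctions. Each conjunction contains an equation $y=x_k+g$, since otherwise some argument of $h$ would have a non-empty open set of values. The projection to $C$ of the set it describes is tame, and (C3) gives $h$ on this projection by a term with parameters from $F$.

Every tame set is defined by a quantifier-free formula with parameters from $F$. Indeed, the lines are intervals with endpoints in $F$. The condition $x_k+g<x_l$ is expressed by using (C3) to move the $k$th entry to the line of the $l$th entry, with shift $g$, and then comparing.

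It remains to remove the parameters. Let $z_1,\dots,z_n$ be the variables. For each $k\le n$, replace every parameter $d$ in the above formulas and terms by $t_d(z_k)$, and add the conjunct $z_k\notin E$ to the formulas. By (C2), this yields a finite cover of $A^n\setminus E^n$ by quantifier-free definable sets on each of which $h$ agrees with a term function. Each of the finitely many points of $E^n$ is quantifier-free definable by (C2), and by hypothesis $h$ agrees with a term function there. Now apply Lemma~\ref{l:nil}(ii).
\end{proof}

\begin{prop}\label{p:criterion}
Let $\m A$ be a $\theta$-chain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E=\emptyset$, then $\vdash_{\m A}$ has the uniform \prp{CIP}.
\item If $\m A$ has language $\RL$ and $E=\set1$, then $\vdash_{\m A}$ has the \prp{CIP}.
\item If $\m A$ is pointed and $0\ne1$, then $\vdash_{\m A}$ has the uniform \prp{DIP}.
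\item If $\m A$ has language $\RL$, then $\vdash_{\m A}$ has the \prp{DIP}.
\end{enumerate}
\end{prop}

\begin{proof}
We consider formulas $\phi(\bar x,\bar z)$ and $\psi(\bar z,\bar y)$, where $\bar x,\bar y,\bar z$ are disjoint and $\bar z$ lists the variables allowed in the interpolant. We may assume that $\bar z$ is non-empty: otherwise, add a dummy variable and substitute $1$ for it at the end. Since $A$ is complete, there are definable functions
\[
h^\exists(\bar a)=\bigvee_{\bar b}\phi(\bar b,\bar a),\qquad h^\forall(\bar a)=\bigwedge_{\bar b}\phi(\bar b,\bar a).
\]
The inequality $\phi\le\psi$ holds throughout $\m A$ if and only if $h^\exists\le\psi$ does. Likewise, $\psi\le\phi$ holds if and only if $\psi\le h^\forall$ does. If $E=\emptyset$, both functions are term functions by Lemma~\ref{l:term}, which proves (i).

For (ii), suppose that $\m A$ satisfies $\phi\le\psi$. As $\set1$ is a subuniverse,
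\[
1=\phi(\bar1,\bar1)\le h^\exists(\bar1)\le\psi(\bar1,\bar1)=1.
\]
So Lemma~\ref{l:term} applies to $h^\exists$, and a term for $h^\exists$ is a Craig interpolant.

For (iii) and (iv), let $k^\exists(\bar a)=1$ if $\phi(\bar b,\bar a)\ge1$ for some $\bar b$, and let $k^\exists(\bar a)=\bot$ otherwise. Define $k^\forall$ similarly, with ``all'' in place of ``some''. In case (iii), every subalgebra contains $1$ and $\bot$ by Lemma~\ref{l:nil}(iii), so both functions are term functions by Lemma~\ref{l:term}. By Lemma~\ref{l:nil}(i), their terms serve as $\phi^\exists$ and $\phi^\forall$. In case (iv), every tuple other than $\bar1$ generates $\bot$, and $k^\exists(\bar1)=1$ because $\phi(\bar1,\bar1)=1$. So $k^\exists$ is a term function, and it is a deductive interpolant whenever $\phi\vdash_{\m A}\psi$.
\end{proof}

We turn to the construction of the integral chain $\m I_\theta$. Its universe is $I=\set{0,1}\cup M$, where $M$ consists of the distinct elements
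\[
c_k\quad(10\le k\le31)\qquad\text{and}\qquad[x]_k\quad(x\in\R;\ 10\le k\le14\text{ or }26\le k\le30).
\]
The integer subscript of $a\in M$ is its \emph{level} $|a|$. We order $I$ so that $0$ is least, $1$ is greatest, elements of greater level are smaller, and $c_k$ is the greatest element of level $k$. The line $L_k=\set{[x]_k:x\in\R}$ is ordered so that $x\mapsto[x]_k$ is
\[
\text{increasing for }k\in\set{10,11,26,27,28},\qquad\text{decreasing for }k\in\set{12,13,14,29,30}.
\]
Thus $L_k$ is the open interval between $c_{k+1}$ and $c_k$. An order-reversing involution without fixed points is given by
\[
\neg0=1,\qquad\neg1=0,\qquad\neg c_k=c_{41-k},\qquad\neg[x]_k=[x]_{40-k}.
\]
For $a,b,d\in M$ we have
\begin{equation}\label{eq:levels}
c_k\le\neg d\iff k+|d|\ge41,\qquad\qquad a\le\neg b\implies|a|+|b|\ge40.
\end{equation}
The first statement holds because $c_k\le\neg d$ means $d\le c_{41-k}$, and the second because $|\neg b|\ge40-|b|$.

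For the rest of this section, $i$ ranges over $\set{10,11}$ and $j$ over $\set{12,13,14}$. Put
\[
g_{11,13}=1,\qquad g_{11,14}=\theta,\qquad g_{i,j}=0\ \text{ otherwise}.
\]
Note that $15\le40-i-j\le18$, so $c_{40-i-j}$ is the only element of its level. We define a commutative multiplication on $I$ with unit $1$ and absorbing element $0$ by the following rules on $M$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $ab=0$ if $a\le\neg b$.
\item $[x]_i\cdot[y]_j=c_{i+j+1}$ if $x+g_{i,j}\le y$.
\item $c_{40-i-j}\cdot[x]_i=[x+g_{i,j}]_{40-j}$ and $c_{40-i-j}\cdot[y]_j=[y-g_{i,j}]_{40-i}$.
\item $ab=c_{\min(|a|+|b|,\,31)}$ in all other cases.
\end{enumerate}
In (P2) and (P3), the two factors determine $i$ and $j$. Their levels are distinct, are at most $18$, and have sum between $22$ and $30$. So by \eqref{eq:levels} the rules do not overlap.

\begin{lemma}\label{l:I-algebra}
These data determine an integral involutive nil chain $\m I_\theta$.
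\end{lemma}

\begin{proof}
By construction, $ab=0$ if and only if $a\le\neg b$, for all $a,b\in I$. This is \eqref{eq:inv}. To prove associativity, call a set \emph{critical} if it has the form $\set{[x]_i,[y]_j,c_{40-i-j}}$ with $x+g_{i,j}\le y$. We claim that for $a,b,d\in M$,
\begin{equation}\label{eq:triple}
ab\le\neg d\iff|a|+|b|+|d|\ge41\ \text{ or }\ \set{a,b,d}\text{ is critical}.
\end{equation}
We distinguish cases according to the rule that computes $ab$.

If (P1) applies, both sides hold, since $|a|+|b|+|d|\ge50$.

If (P2) applies, then by \eqref{eq:levels} the left side says that $|d|\ge40-i-j$. Strict inequality means that $|a|+|b|+|d|\ge41$. Equality means that $d=c_{40-i-j}$, i.e., that $\set{a,b,d}$ is critical.

Suppose that (P3) applies with $\set{a,b}=\set{c_{40-i-j},[x]_i}$, so $|a|+|b|=40-j$. The left side says that $d\le[x+g_{i,j}]_j$. Since $L_j$ is ordered decreasingly, this holds exactly when $|d|>j$ or $d=[y]_j$ with $x+g_{i,j}\le y$. These are the two alternatives on the right. Similarly, if $\set{a,b}=\set{c_{40-i-j},[y]_j}$, the left side says that $d\le[y-g_{i,j}]_i$. This holds exactly when $|d|>i$ or $d=[x]_i$ with $x\le y-g_{i,j}$, as required.

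If (P4) applies, then $\set{a,b,d}$ is not critical. By \eqref{eq:levels}, the left side says that $\min(|a|+|b|,31)+|d|\ge41$. As $|d|\ge10$, this is equivalent to $|a|+|b|+|d|\ge41$. This proves \eqref{eq:triple}.

It follows that the condition $(ab)d=0$ is symmetric in $a,b,d\in M$. Suppose that $(ab)d\ne0$. Then $ab\in M$ has level at least $20$, so its product with $d$ is computed by (P4). We obtain
\[
(ab)d=c_{\min(|ab|+|d|,\,31)}=c_{\min(|a|+|b|+|d|,\,31)}.
\]
For the second equality, note that $|ab|=\min(|a|+|b|,31)$ under (P3) and (P4), while under (P2) both minima are $31$. Hence $(ab)d$ is a symmetric function of $a,b,d\in M$. Triples containing $0$ or $1$ associate trivially, so multiplication is associative and Lemma~\ref{l:build} applies.

Finally, a product of four elements of $M$ is $0$ or $c_{31}$, and $c_{31}d=0$ for all $d\in M$ by \eqref{eq:levels}. So $a^5=0$ whenever $a<1$.
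\end{proof}

Let $\m I_\theta^+$ be the $\RL$-reduct of $\m I_\theta$. We write $t^{(k)}$ for the $k$-fold composite of a unary term $t$.

\begin{lemma}\label{l:I}
$\m I_\theta$ and $\m I^+_\theta$ are $\theta$-chains with $F=\set{0,1,c_{10},\dots,c_{31}}$ and $E=\set{0,1}$.
\end{lemma}

\begin{proof}
Condition (C1) is clear from (P1)--(P4), since $\neg$ preserves coordinates.

For (C2), the element $1$ is a constant, and $0$ is the only idempotent other than $1$. If $a\in M$, then $\neg b=b\to a^5$ for every $b$. We may therefore use $\neg$ in constructing the terms $t_d$, even in the language $\RL$. Put
\[
r(z)=\neg\bigl((z\join\neg z)^2\bigr).
\]
For $a\in M$, the element $a\join\neg a$ has some level $k\le20$ and is strictly above its negation. Its square is thus computed by (P4), and $r(a)=r(\neg a)=c_{\max(41-2k,\,10)}$. The effect of $r$ on levels up to $21$ is as follows:
\begin{equation}\label{eq:orbits}
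\begin{gathered}
14\mapsto13\mapsto15\mapsto11\mapsto19\mapsto10,\qquad12\mapsto17\mapsto10,\\
16,18,20\mapsto10,\qquad10\mapsto21\mapsto10.
\end{gathered}
\end{equation}
Hence $\set{r^{(5)}(a),r^{(6)}(a)}=\set{c_{10},c_{21}}$ for every $a\in M$, and we may take $t_{c_{10}}=r^{(5)}\join r^{(6)}$. Next, $c_{11}=\neg(c_{10}^3)$, and for $11\le k\le19$,
\[
c_{10}\to c_kc_{11}=\neg(c_{10}\cdot c_{30-k})=\neg c_{40-k}=c_{k+1}.
\]
Negating $c_{10},\dots,c_{20}$ gives $c_{21},\dots,c_{31}$. Also $0=c_{10}^5$ and $1=c_{10}\to c_{10}$. Thus $c_{10}$ generates all of $F$ using only $\cdot$ and $\to$, and (C2) follows.

For (C3), put $\pi_{i,j}(z)=\neg(c_{40-i-j}\cdot z)$. By (P3),
\[
\pi_{i,j}([x]_i)=[x+g_{i,j}]_j,\qquad\pi_{i,j}([y]_j)=[y-g_{i,j}]_i.
\]
Using $\neg$, the three maps $\pi_{10,j}$, and $\pi_{11,12}$, we can pass from any line to any other without changing coordinates. Moreover, the terms
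\[
\sigma=\pi_{10,13}\circ\pi_{11,13}\circ\pi_{11,12}\circ\pi_{10,12},\qquad
\tau=\pi_{10,14}\circ\pi_{11,14}\circ\pi_{11,12}\circ\pi_{10,12}
\]
satisfy
\begin{equation}\label{eq:shifts}
\sigma([x]_{10})=[x+1]_{10},\qquad\tau([x]_{10})=[x+\theta]_{10}.
\end{equation}
Composing the same maps in the opposite order gives the inverse translations of $L_{10}$. Since $1$ and $\theta$ generate $G_\theta$, this proves (C3).
\end{proof}

To obtain the \prp{CIP} we must get rid of the exceptional elements, which we do by giving up integrality. Rename the elements $0,1$ of $I$ as $\bot,\top$, and add two new elements $e,f$ so that
\[
\bot<f<M<e<\top.
\]
Extend $\neg$ by letting it interchange $e$ and $f$. Let $\rho\colon I\cup\set f\to I$ fix $I$ pointwise and send $f$ to $c_{31}$. Declare $e$ to be the unit, and for $a,b\ne e$ put $ab=\rho(a)\rho(b)$, computed in $\m I_\theta$.

\begin{lemma}\label{l:B}
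These data determine an involutive $\theta$-chain $\m B_\theta$ with no exceptional elements, in which $e$ and $f$ interpret the constants $1$ and $0$. The set $I\cup\set e$ carries an $\RL$-subreduct $\m B_\theta^+$, which is a $\theta$-chain with $E=\set e$.
\end{lemma}

\begin{proof}
For $a,b,d\ne e$, both $(ab)d$ and $a(bd)$ equal $\rho(a)\rho(b)\rho(d)$, so we have a commutative monoid. We check that $ab\le f\iff a\le\neg b$, noting that both sides are symmetric in $a$ and $b$. This is trivial if $b=e$. For $a,b\in I$ it is inherited from $\m I_\theta$, since then $ab\le f$ means $ab=\bot$. If $b=f$ and $a\ne e$, both sides hold exactly when $a\ne\top$. So Lemma~\ref{l:build} applies. For $a<e$ we have $a^5=\rho(a)^5=\bot$, so $\m B_\theta$ is a nil chain.

The binary operations of $\m B_\theta$ restrict on $I$ to those of $\m I_\theta$. The set $I\cup\set e$ is closed under $\meet,\join,\cdot$. It is also closed under $\to$, because $a\to b=f$ implies $a\cdot\neg b=e$, and hence $b=f$.

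In both algebras we keep the lines of $\m I_\theta$ and add the new elements to $F$. Then (C1) and (C3) are inherited. If $a\ne e$, then $a^2\in I$, so
\[
(a^2\to a^2)\to e=\top\to e=\neg(\top\cdot f)=\neg c_{31}=c_{10}.
\]
As $c_{10}$ generates $F\cap I$ using $\cdot$ and $\to$, this gives (C2) for $\m B_\theta^+$ with $E=\set e$. In $\m B_\theta$ we may take $a$ to be the constant $f$. So every element of $F$ is the value of a closed term, and (C2) holds with $E=\emptyset$.
\end{proof}

Our second modification produces contraction; it resembles the reflection constructions for De Morgan monoids (cf.\ \cite{MRW20}). We return to writing $0,1$ for the bounds of $\m I_\theta$. Take two copies $I'=\set{a':a\in I}$ and $I''=\set{a'':a\in I}$ of the ordered set $I$ and four new elements, arranged as
\[
\bot<e<I'<I''<f<\top.
\]
Let $\neg$ interchange $\bot$ with $\top$, $e$ with $f$, and $a'$ with $(\neg a)''$. Define a commutative multiplication with unit $e$ and absorbing element $\bot$ by
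\[
a'\cdot b'=(ab)'',\qquad a'\cdot b''=\begin{cases}f&\text{if }ab=0,\\ \top&\text{otherwise,}\end{cases}
\]
and by letting every other product of two elements strictly above $e$ be $\top$.

\begin{lemma}\label{l:D}
These data determine a De Morgan monoid $\m D_\theta$, with constants $e$ and $f$, which is a $\theta$-chain. Let $\m C_\theta$ have the same $\RL$-reduct, but with the constant $0$ interpreted as $c_{31}'$. Then $\m C_\theta$ is a $\theta$-chain with no exceptional elements.
\end{lemma}

\begin{proof}
Consider a product of three elements strictly above $e$. However it is bracketed, it is $f$ if the factors are $a',b',d'$ with $abd=0$, and it is $\top$ otherwise. So multiplication is associative.

The equivalence $uv\le f\iff u\le\neg v$ is trivial if $u$ or $v$ is $\bot$ or $e$. If $u,v\in I'$, both sides hold. If $\set{u,v}=\set{a',b''}$, both sides are equivalent to $a\le\neg b$. In the remaining cases both sides fail. So Lemma~\ref{l:build} applies. Since $\bot$ is the only element below $e$, we obtain a nil chain satisfying $u\le u^2$, and hence a De Morgan monoid.

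As lines we take the copies in $I'$ and $I''$ of the lines of $\m I_\theta$, and $F$ consists of the remaining elements. Condition (C1) is inherited. Put
\[
E=\set{\bot,e,f,\top,0',1',0'',1''},\qquad u*v=\neg(uv).
\]
For $a,b\in I$ we have $a'*b'=(\neg(ab))'$, and therefore
\[
(\neg a)'=a'*1',\qquad(ab)'=(a'*b')*1'.
\]
Thus every term function of $\m I_\theta$, transported to $I'$, is given by a term of $\m D_\theta$ with the parameter $1'$. This proves (C3) for the lines in $I'$. The general case follows because $\neg$ exchanges these with the lines in $I''$, preserving coordinates.

For (C2), let $s(z)=z*z$. This map interchanges $0'$ and $1'$. For $a\in M$, we have $s(a')=r(a)'$ if $|a|\le20$, and $s(a')=1'$ if $|a|\ge21$. By \eqref{eq:orbits}, every element of $I'$ reaches $1'$ within seven applications of $s$. Hence the term
\[
o(z)=s^{(7)}(z\meet\neg z)\join s^{(8)}(z\meet\neg z)
\]
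has the value $1'$ whenever $e<z<f$. So $1'$ is defined by the conjunction of $e<z<f$ and $z\approx o(z)$. Replacing $o(z)$ by $s(o(z))$, $\neg o(z)$, or $\neg s(o(z))$ defines $0'$, $0''$, or $1''$, respectively. The other elements of $E$ are values of closed terms, since $\top=f^2$ and $\bot=\neg\top$.

If $u\notin E$, then $u\meet\neg u=a'$ for some $a\in M$. We obtain $t_{d'}(z)$ by transporting the term $t_d$ of $\m I_\theta$ to $I'$, applying it to $z\meet\neg z$, and replacing the parameter $1'$ by $o(z)$. Negating these terms takes care of $F\cap I''$. This proves (C2) for $\m D_\theta$.

Finally, $(c_{31}')^3=f$, so every term function of $\m D_\theta$ is a term function of $\m C_\theta$. Since $c_{31}'\notin E$, each $d\in F$ is the value of the closed term $t_d(c_{31}')$ of $\m C_\theta$. So $\m C_\theta$ needs no exceptional elements.
\end{proof}

We now have six families of $\theta$-chains. In each of them the equational theory recovers the parameter.

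\begin{prop}\label{p:distinct}
Let $(\m A_\theta)_{\theta>0}$ be one of the families $\m I_\theta$, $\m I_\theta^+$, $\m B_\theta$, $\m B_\theta^+$, $\m C_\theta$, or $\m D_\theta$. If $\theta\ne\eta$, then $\vr(\m A_\theta)$ and $\vr(\m A_\eta)$ are incomparable.
\end{prop}

\begin{proof}
Let $L$ be the line $L_{10}$, or its copy in $I'$ for the last two families. By \eqref{eq:shifts}, the translations of $L$ by $1$ and by $\theta$ are given by terms with parameters from $F$. These terms do not depend on $\theta$. Neither do the endpoints of $L$, the terms $t_d$, or the quantifier-free formula defining $E$.

Replace each parameter $d$ by $t_d(z)$, and define $L$ by saying that $z\notin E$ and that $z$ lies strictly between the two endpoints. Lemma~\ref{l:nil}(ii) then gives unary terms $\hat\sigma,\hat\tau$, independent of $\theta$, that translate $L$ by $1$ and by $\theta$, respectively, and fix every other element of $\m A_\theta$. Since $L$ is ordered increasingly, for all positive integers $p,q$ we have
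\begin{align*}
\m A_\theta\models\hat\tau^{(q)}(z)\le\hat\sigma^{(p)}(z)&\iff\theta\le p/q,\\
\m A_\theta\models\hat\sigma^{(p)}(z)\le\hat\tau^{(q)}(z)&\iff p/q\le\theta.
\end{align*}
Choosing $p/q$ strictly between $\theta$ and $\eta$ proves the claim.
\end{proof}

We can now assemble our main theorem.

\begin{thm}\label{t:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each of $\m{FL}_e$, $\m{FL}_{ec}$, $\m{MALL}$, and $\m{LL}$ has continuum-many semilinear axiomatic extensions with both the uniform Craig interpolation property and the uniform deductive interpolation property.
\item Each of $\m{FL}_{ew}$, $\m{MTL}$, $\m{MALL}_w$, $\m{LL}_w$, and $\m R^t$ has continuum-many semilinear axiomatic extensions with the uniform deductive interpolation property.
\item $\m{RL}_e$ has continuum-many semilinear axiomatic extensions with the Craig interpolation property, and $\m{RL}_{ew}$ has continuum-many with the deductive interpolation property.
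\end{enumerate}
In each case the extensions can be chosen pairwise incomparable.
\end{thm}

\begin{proof}
We take the logics $\vdash_{\m A_\theta}$ for $\theta>0$, where $\m A_\theta$ is chosen as follows.
\begin{center}
\begin{tabular}{lccc}
System & $\m A_\theta$ & $\theta$-chain by & Parts of Proposition~\ref{p:criterion}\\
\hline
$\m{FL}_e$ & $\m B_\theta$ & Lemma~\ref{l:B} & (i), (iii)\\
$\m{FL}_{ec}$ & $\m C_\theta$ & Lemma~\ref{l:D} & (i), (iii)\\
$\m{FL}_{ew}$, $\m{MTL}$ & $\m I_\theta$ & Lemma~\ref{l:I} & (iii)\\
$\m R^t$ & $\m D_\theta$ & Lemma~\ref{l:D} & (iii)\\
$\m{RL}_e$ & $\m B_\theta^+$ & Lemma~\ref{l:B} & (ii)\\
$\m{RL}_{ew}$ & $\m I_\theta^+$ & Lemma~\ref{l:I} & (iv)
\end{tabular}
\end{center}
By Theorem~\ref{t:alg}, these logics are semilinear axiomatic extensions of the listed systems. They have the required interpolation properties by Proposition~\ref{p:criterion}, and they are pairwise incomparable by Proposition~\ref{p:distinct}.

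For $\m{MALL}$ and $\m{LL}$ we use the expansions of $\m B_\theta$ given by Lemma~\ref{l:nil}(iv), and for $\m{MALL}_w$ and $\m{LL}_w$ those of $\m I_\theta$. In these expansions every formula is equivalent to an $\RL\cup\set0$-formula with the same variables. So the interpolation properties and the incomparability carry over.
\end{proof}

Applying Theorem~\ref{t:bridge} to the varieties generated by $\m I_\theta$, $\m I_\theta^+$, and $\m D_\theta$ gives the following algebraic consequence.

\begin{cor}
There are continuum-many varieties with the amalgamation property of each of the following kinds: involutive MTL-algebras, semilinear integral commutative residuated lattices, and semilinear De Morgan monoids.
\end{cor}

\begin{remark}
Uniformity cannot be added to Theorem~\ref{t:main}(iii). Every closed $\RL$-formula is equivalent to $1$. So for $\phi=x$ and $Z=\emptyset$, the existence of $\phi^\forall$ in either sense would make $x$ a theorem.
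\end{remark}

\section{Failures of the Craig interpolation property under weakening}\label{sec:failure}

We close by showing that no choice of semilinear extensions gives the \prp{CIP} in the parts of Theorem~\ref{t:main} that concern weakening. Marchioni and Metcalfe \cite{MM12} proved such failures for several classes of logics, and the implication we test below is a familiar counterexample to Craig interpolation in fuzzy logics. The following estimate lets us treat all semilinear extensions at once.

\begin{lemma}\label{l:growth}
Let $\m A$ be an integral commutative residuated chain, and let $a\in A$ satisfy $1>a>a^2>\cdots$. Put $a^p=1$ for integers $p\le0$. For every unary $\RL$-term $t$ there are integers $k,N\ge0$ such that
\[
a^{km+N}\le t(a^m)\le a^{km-N}\qquad\text{for all }m\ge0.
\]
\end{lemma}

\begin{proof}
For all integers $p,q$ we have $a^pa^q\le a^{p+q}$, and hence $a^{q-p}\le a^p\to a^q$. Moreover,
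\begin{equation}\label{eq:upper}
a^p\to a^q\le a^{q-p-1}\qquad\text{if }p\ge0.
\end{equation}
This is trivial if $q\le p$. If $q>p$, it follows from $a^{q-p-1}a^p=a^{q-1}>a^q$ and the totality of the order.

We argue by induction on $t$. For the variable take $(k,N)=(1,0)$, and for the constant $1$ take $(0,0)$. Suppose that $(k_1,N)$ and $(k_2,N)$ work for $t_1$ and $t_2$, increasing $N$ if necessary. Then $(\max(k_1,k_2),N)$ works for $t_1\meet t_2$, $(\min(k_1,k_2),N)$ for $t_1\join t_2$, and $(k_1+k_2,2N)$ for $t_1t_2$. Finally, the inequalities above give
\[
a^{(k_2-k_1)m+2N}\le t_1(a^m)\to t_2(a^m)\le a^{(k_2-k_1)m-2N-1},
\]
so $(\max(k_2-k_1,0),2N+1)$ works for $t_1\to t_2$.
\end{proof}

\begin{thm}\label{t:noCIP}
Every semilinear axiomatic extension of $\m{RL}_{ew}$ or $\m{FL}_{ew}$ with the Craig interpolation property proves contraction.
\end{thm}

\begin{proof}
Let $\V$ be the variety of such an extension. Every chain satisfies
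\[
x\meet(x\to z)\le y\join(y\to z),
\]
since either $x\le y$ or $x\to z\le y\to z$. So $\V$ satisfies this inequality, and the \prp{CIP} gives a unary term $\delta$ such that
\begin{equation}\label{eq:root}
b\meet(b\to d)\le\delta(d)\le b\join(b\to d)
\end{equation}
for all elements $b,d$ of any member of $\V$. Suppose, towards a contradiction, that some chain $\m A\in\V$ has an element $a$ with $a^2<a$.

We claim that $\delta$ agrees on the powers of $a$ with an $\RL$-term $t$. Only the pointed case needs proof. There $\set{0,1}$ is a subuniverse, so $\delta(0)\in\set{0,1}$. As $0<a<1$, we have $\delta(0)\le a\join\neg a<1$, and hence $\delta(0)=0$. Now \eqref{eq:root} gives $b\meet\neg b=0$, so $\neg b=0$ for all $b\ne0$. Thus $A\setminus\set0$ is closed under multiplication, and by integrality under all the operations of $\RL$. For $b\neq 0$ we have $b\meet0=b\cdot0=b\to0=0$, $b\join0=b$, and $0\to b=1$. By induction, every unary term function therefore restricts on $A\setminus\set0$ either to the constant $0$ or to an $\RL$-term function. Taking $b=d$ in \eqref{eq:root} gives $d\le\delta(d)$, so the second alternative holds for $\delta$. This proves the claim.

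Suppose first that $a^n=a^{n+1}$ for some $n$, and take $n$ least, so $n\ge2$. Put $d=a^n$ and $b=a^{n-1}$. Then $b^2\le d<b$, so \eqref{eq:root} yields
\[
d<b\le t(d)\le b\to d<1.
\]
But $d$ is idempotent, so $\set{d,1}$ is closed under the operations of $\RL$, a contradiction.

Hence the powers of $a$ strictly decrease. Applying \eqref{eq:root} and \eqref{eq:upper} with $b=a^m$ and $d=a^{2m}$ gives
\[
a^m\le t(a^{2m})\le a^{m-1}\qquad\text{for all }m\ge1.
\]
Let $k,N$ be as in Lemma~\ref{l:growth}. Then $a^m\le a^{2km-N}$ for all $m\ge1$, which forces $k=0$. But then $a^N\le a^{m-1}$ for all $m\ge1$, which is impossible.

So every chain in $\V$ satisfies $x\le x^2$, and hence so does $\V$.
\end{proof}

With weakening and contraction, $\m{FL}_e$ and $\m{RL}_e$ become intuitionistic logic and its positive fragment. Maksimova \cite{Mak77} showed that these have exactly seven and three consistent axiomatic extensions with the \prp{CIP}, respectively; both lists are reproduced in \cite[Section 3.1]{FSurvey}. Selecting their semilinear members gives a complete classification.

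\begin{cor}
The consistent axiomatic extensions of $\m{MTL}$ with the Craig interpolation property are classical logic, three-valued G\"odel logic, and G\"odel--Dummett logic. The consistent semilinear axiomatic extensions of $\m{RL}_{ew}$ with this property are the positive fragments of classical logic and G\"odel--Dummett logic.
\end{cor}

\begin{remark}
Thus $\m{MTL}$ has continuum-many consistent axiomatic extensions with the \prp{DIP}, but only three with the \prp{CIP}. Our arguments leave open whether $\m{FL}_{ew}$ has uncountably many non-semilinear extensions with the \prp{CIP}, and whether $\m R^t$ has uncountably many extensions with the \prp{CIP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agl} P.~Aglian\`o. An algebraic investigation of linear logic. Preprint, 2023.

\bibitem{BV99} M.~Baaz and H.~Veith. Interpolation in fuzzy logic. \emph{Arch. Math. Logic}, 38:461--489, 1999.

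\bibitem{BS81} S.~Burris and H.~P. Sankappanavar. \emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem{CP99} J.~Czelakowski and D.~Pigozzi. Amalgamation and interpolation in abstract algebraic logic. In \emph{Models, Algebras, and Proofs}, pages 187--265. Marcel Dekker, 1999.

\bibitem{FSurvey} W.~Fussner. Interpolation in non-classical logics. arXiv:2512.01600, 2025.

\bibitem{FMS} W.~Fussner, G.~Metcalfe, and S.~Santschi. Interpolation and the exchange rule. arXiv:2310.14953, 2023.

\bibitem{FSLinear} W.~Fussner and S.~Santschi. Interpolation in linear logic and related systems. arXiv:2305.05051, 2023.

\bibitem{FSSemilinear} W.~Fussner and S.~Santschi. Amalgamation in semilinear residuated lattices. arXiv:2407.21613, 2024.

\bibitem{FSBasic} W.~Fussner and S.~Santschi. Interpolation in H\'ajek's basic logic. arXiv:2403.13617, 2024.

\bibitem{GJKO07} N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

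\bibitem{GO06} N.~Galatos and H.~Ono. Algebraization, parametrized local deduction theorem and interpolation for substructural logics over FL. \emph{Studia Logica}, 83:279--308, 2006.

\bibitem{GU} V.~Giustarini and S.~Ugolini. Blockwise gluings and amalgamation failures in integral residuated lattices. arXiv:2408.17400, 2024.

\bibitem{vGMT17} S.~J. van Gool, G.~Metcalfe, and C.~Tsinakis. Uniform interpolation and compact congruences. \emph{Ann. Pure Appl. Logic}, 168:1927--1948, 2017.

\bibitem{Mak77} L.~L. Maksimova. Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras. \emph{Algebra and Logic}, 16:427--455, 1977.

\bibitem{Mar12} E.~Marchioni. Amalgamation through quantifier elimination for varieties of commutative residuated lattices. \emph{Arch. Math. Logic}, 51:15--34, 2012.

\bibitem{MM12} E.~Marchioni and G.~Metcalfe. Craig interpolation for semilinear substructural logics. \emph{Math. Log. Q.}, 58:468--481, 2012.

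\bibitem{MRW20} T.~Moraschini, J.~G. Raftery, and J.~J. Wannenburg. Varieties of De Morgan monoids: covers of atoms. \emph{Rev. Symb. Log.}, 13:338--374, 2020.

\bibitem{Pitts92} A.~M. Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{J. Symbolic Logic}, 57:33--52, 1992.

\bibitem{Urq93} A.~Urquhart. Failure of interpolation in relevant logics. \emph{J. Philos. Logic}, 22:449--479, 1993.

\end{thebibliography}

\end{document}
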